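\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\oW}{{\overline{W}}}
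\newcommand{\tB}{{\widetilde{B}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Capacity Region of Steganography over Noisy Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties wish to hide bits and qubits in the noise that a warden expects to find on a cover code, while the channel that really connects them is noisy too. We determine the capacity region of this problem for every finite-dimensional true channel, every channel expected by the warden, and every nondegenerate cover. These covers include classical codes with product codewords, random quantum codes, and stabilizer codes that identify typical depolarizing errors. The region is that of ordinary communication over a memoryless channel with a constraint on the average output. That channel is the true channel in parallel with a noiseless channel on a reference system, which the cover code supplies. With a shared key, the region is achieved against a warden who chooses the cover input and the cypher, and detection is exactly impossible for classical and entanglement-sharing covers. The converse holds even if the warden tests only the average output state. For degradable channels we obtain a single-letter capacity for hidden qubits and also treat degenerate covers.
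\end{abstract}

\section{Introduction}

Encryption hides what a message says, and steganography hides that the message exists. Alice and Bob are allowed to carry out some harmless task, the \emph{cover}, under the eyes of a warden, Willie. They want to carry out a second task, the \emph{cypher}, while leaving unchanged everything that Willie can observe. The basic question is how large the cypher can be.

For classical memoryless models the answer is known. Cachin \cite{Cachin} expressed security as closeness of two distributions. Wang and Moulin \cite{WangMoulin} found the capacity under perfect security, and the corresponding limits for stealthy and covert communication appear in \cite{HouKramer,WWZ}. In the positive-rate regime these results have a common form: given enough key, imitating a memoryless source costs no more than matching its one-letter statistics.

Quantum error correction offers a hiding place of its own, since a cypher can be disguised as the syndrome of a quantum code \cite{Gea,ShawBrun}. Sutherland and Brun found optimal rates when the true channel is noiseless \cite{SB1}. A noisy true channel is harder, because noise that is local on the physical qubits need not look local on the syndrome \cite{ShawBrun2}. In \cite{SB2}, Sutherland and Brun treated the bit-flip and depolarizing channels with nondegenerate covers. Their rate is the entropy of the expected errors minus that of the true errors, their converse takes the stego code to be nondegenerate as well, and they left general channels and codes to a conjecture. Tahmasbi and Bloch \cite{TB}, whose paper is our starting point, allowed the cover and the cypher to be different tasks and built protocols for four combinations. They gave no converse, and their two protocols with quantum covers need a noiseless true channel. For the related problem of positive-rate covert communication, \cite{ZWA} gives the capacity of classical channels and achievable rates for quantum channels.

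We solve the problem for arbitrary channels and nondegenerate covers. Our results are as follows.
\begin{enumerate}
\item We find all pairs of classical and quantum cypher rates, whether the cover is classical communication, entanglement sharing, or quantum communication (Theorem~\ref{th:main}). The region depends only on the one-letter statistics of the cover, and not on its rate.
\item Stego protocols exist if and only if the expected channel is the true channel preceded by another channel. This assumption of \cite{SB2,TB} is therefore necessary (Theorem~\ref{th:main}).
\item If the true channel is degradable, the capacity for hidden qubits is single-letter, and no degenerate cover with the same one-letter statistics does better. We also find this capacity for every cover whose environment spectra concentrate, such as a surface code under bit flips (Theorem~\ref{th:deg}).
\item We characterize positive-rate covert communication over arbitrary quantum channels with unlimited key (Corollary~\ref{cor:covert}).
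\end{enumerate}
The difference of error entropies turns out not to be the general answer. It underestimates the classical capacity already for bit flips, and it can underestimate the quantum capacity of Pauli channels.

The main idea is that a nondegenerate code stores a purification of each of its letters in the other letters. Alice and Bob thus behave as if they had a second, noiseless channel carrying these purifications. For the converse, we lift an arbitrary stego protocol to this larger memoryless channel. For achievability, Alice measures the environment of the noise that she adds, as in \cite[Theorem~3]{TB}. Here there is an obstacle: good codes for quantum channels may be entangled across letters, and Willie can detect their correlations. The random permutation used classically \cite{WangMoulin} does not remove them, since it leaves the variances of collective observables unchanged. Lemma~\ref{lm:white} removes them at no cost in rate.

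Section~\ref{sec:not} fixes notation and Section~\ref{sec:prob} defines the problem. Section~\ref{sec:main} states the theorems, Section~\ref{sec:ex} evaluates them in examples, and Section~\ref{sec:proofs} proves them.

\section{Notation}
\label{sec:not}

All systems are finite dimensional and logarithms are in base two. We write $|A|$ for the dimension of $A$, $\pi$ for a maximally mixed state, and $\Phi$ for a maximally entangled vector. A vector and its projector share one symbol, and subscripts denote marginals. The von Neumann entropy is $H$, the relative entropy is $D$, and the binary entropy is $h_2$. A channel $\cN$ has isometric extension $U_\cN$, complementary channel $\cN^c$, and coherent information $I_c(\rho,\cN)=H(\cN(\rho))-H(\cN^c(\rho))$. It is \emph{degradable} if $\cN^c=\cD\circ\cN$ for some channel $\cD$. The system $Z^{\setminus i}$ is $Z^n$ without its $i$th letter. Dependence on the blocklength $n$ is usually suppressed.

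A sequence of ensembles $\{p(u),\alpha_u\}$ \emph{has entropy rate} $b$ if $-\frac1n\log\lambda\to b$ in probability, where $u\sim p$ and $\lambda$ is the eigenvalue obtained by measuring $\alpha_u$ in its eigenbasis. This applies in particular to single states and to probability distributions.

Besides textbook material \cite{Wilde}, we use the following facts.
\begin{itemize}
\item[(F1)] For $\alpha,\beta\geq0$ we have $\norm{\sqrt\alpha-\sqrt\beta}_2^2\leq\norm{\alpha-\beta}_1$. Hence, by Uhlmann's theorem, an isometry between purifying systems (enlarged if necessary) brings any purification of $\alpha$ within distance $\norm{\alpha-\beta}_1^{1/2}$ of any purification of $\beta$.
\item[(F2)] If $\frac12\norm{\alpha-\beta}_1\leq t\leq1$, then $|H(S|S')_\alpha-H(S|S')_\beta|\leq2t\log|S|+(1+t)h_2(\frac t{1+t})$ \cite{Winter}.
\item[(F3)] Let $\alpha_{FE}\geq0$, where $F=F_1\otimes\mathbb{C}^d$ and $\alpha_E$ has rank at most $d_E$. For a Haar unitary $\sO$ on $F$ \cite{HOW,HHWY},
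\begin{align*}
\E\sum_{j=1}^d\norm{\bra j\sO\alpha\sO^\dagger\ket j-d^{-1}\pi_{F_1}\otimes\alpha_E}_1\leq\sqrt{|F_1|\,d_E\tr\alpha^2}.
\end{align*}
\item[(F4)] If $U$ is an isometric extension of a channel within diamond distance $\epsilon$ of the identity, then, after enlarging the environment, $\norm{U-\one\otimes\ket\Psi}_\infty\leq\sqrt\epsilon$ for some unit vector $\Psi$ \cite{KSW}.
\item[(F5)] For operators $0\leq T_u\leq\one$ there is a POVM with $\one-\Lambda_u\leq2(\one-T_u)+4\sum_{u'\neq u}T_{u'}$ \cite{HN}.
\end{itemize}

\section{Problem Formulation}
\label{sec:prob}

Alice reaches Bob through $n$ uses of the true channel $\cN$, with $U_\cN:A\to BE$. Willie may intercept all of $B^n$. What he expects is described by a finite set of labels $\cX$, a system $C$, and channels $\cG_x$ with isometric extensions $U_x:C\to BZ$. We assume no relation between $\cG_x$ and $\cN$.

\begin{definition}
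A \emph{cover} is a sequence of isometries $V:W\to C^n$ and of strings $x^n\in\cX^n$ whose types converge to a distribution $P$ of full support. Willie expects the channel
\begin{align}
\cC(\rho)=(\cG_{x_1}\otimes\cdots\otimes\cG_{x_n})(V\rho V^\dagger).
\end{align}
The cover is \emph{reliable} if $\norm{\cD\circ\cC-\id_W}_\diamond\to0$ for some decoders $\cD$.
\end{definition}

Two cases are of main interest.
\begin{itemize}
\item \textbf{Quantum communication or entanglement sharing:} There is one label and $V$ encodes a quantum code. The model of \cite{SB2,TB} is $\cG=\cN\circ\cM$.
\item \textbf{Classical communication:} Here $|W|=|C|=1$, the string $x^n$ is the cover codeword, and $\cG_x$ is the state that Willie expects for the symbol $x$.
\end{itemize}

Let $\psi=(U_{x_1}\otimes\cdots\otimes U_{x_n})V\Phi_{WW'}$, a vector on $W'B^nZ^n$. Let $\psi^{(i)}$ be the state of $C_iW'Z^{\setminus i}$ obtained in the same way when $U_{x_i}$ is not applied.

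\begin{definition}
\label{def:nd}
A cover is \emph{nondegenerate}, with full-rank \emph{letter states} $\rho_x$ on $C$, if
\begin{align}
\label{eq:nd}
\frac1n\sum_{i=1}^n\eta_i\to0,\qquad\text{where }\eta_i=\norm{\psi^{(i)}-\rho_{x_i}\otimes\psi_{W'Z^{\setminus i}}}_1.
\end{align}
\end{definition}

By Uhlmann's theorem, \eqref{eq:nd} says that a purification of a typical letter can be extracted from the other outputs. It is a quantum counterpart of the vanishing of the EXIT function in classical coding theory \cite{Kudekar}. Proposition~\ref{prop:covers} relates it to the usual notion of distinct syndromes.

The cypher consists of a message $m\in\{1,\dots,M\}$ and a quantum system $\oW$ of dimension $L$. Alice and Bob share a secret key $s$, with a distribution $P_S$ of their choice on a finite set. We use a demanding definition for achievability and a permissive one for the converse.

\begin{definition}
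A \emph{strong stego protocol} is a sequence of encoders $\cE_{s,m}:W\oW\to A^n$ and decoders $\cD_s$ with two properties. First,
\begin{align}
\max_m\norm{\E_s\,\cD_s\circ\cN^{\otimes n}\circ\cE_{s,m}-\id_{W\oW}\otimes\kb m}_\diamond\to0.
\end{align}
Second, there are channels $\cC':W\to B^n$ such that
\begin{align}
\label{eq:sec}
\E_s\,\cN^{\otimes n}\circ\cE_{s,m}=\cC'\circ\tr_{\oW}\ \text{ for all }m,\qquad\norm{\cC'-\cC}_\diamond\to0,\qquad\cC'(\pi_W)=\cC(\pi_W).
\end{align}
A \emph{weak stego protocol} is a sequence of states $\alpha^{s,m}_{\widetilde AA^n}$ with $|\widetilde A|=|W|L$ and of decoders $\cD_s$ with two properties. First, the fidelity of $(\cD_s\circ\cN^{\otimes n})(\alpha^{s,m})$ with $\Phi\otimes\kb m$, averaged over $s$ and a uniform independent $m$, tends to one. Second, $\norm{\E_{s,m}\,\cN^{\otimes n}(\alpha^{s,m}_{A^n})-\cC(\pi_W)}_1\to0$.

A protocol \emph{achieves} $(r_c,r_q)$ if $\liminf\frac1n\log M\geq r_c$ and $\liminf\frac1n\log L\geq r_q$.
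\end{definition}

In a strong protocol Willie may choose both inputs and hold their purification. The last condition in \eqref{eq:sec} gives perfect security for classical and entanglement-sharing covers. Applying a strong protocol to half of $\Phi$ yields a weak one. The message $m$ can also serve as fresh shared randomness.

\section{Main Results}
\label{sec:main}

We first define the quantities in which the answer is expressed.

\begin{definition}
Let $\{p_u,\sigma_u\}$ be a finite ensemble of states, possibly mixed, on $\ell$ copies of a bipartite system $\widehat B\widehat E$. Its \emph{average letter} is the mean of the $\ell$ one-letter marginals of $\sum_up_u\sigma_u$. Its \emph{profile} is the pair
\begin{align}
(b,e)=\frac1\ell\sum_up_u\left(H(\widehat B^\ell)_{\sigma_u},\ H(\widehat E^\ell)_{\sigma_u}\right).
\end{align}
We denote by $\cS(\sigma)$ the closure of the set of profiles of ensembles, of any length $\ell$, with average letter $\sigma$.
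\end{definition}

Let $\phi_x$ purify $\rho_x$ on $CR$, with $|R|=|C|$. Let $\Delta_X$ be complete dephasing of a register holding the label. The \emph{effective channel} and the \emph{target state} are
\begin{align}
\cK=\Delta_X\otimes\cN\otimes\id_R,\qquad\omega_{XBR}=\sum_xP(x)\kb x\otimes(\cG_x\otimes\id_R)(\phi_x).
\end{align}
The output of $\cK$ is $\widehat B=XBR$. Its environment is $\widehat E=X'E$, where $X'$ is a copy of $X$.

\begin{theorem}[capacity region]
\label{th:main}
Let $\cN$ be any channel, and let the cover be reliable and nondegenerate. For $r_c,r_q\geq0$, the following are equivalent.
\begin{enumerate}
\item A strong stego protocol achieves $(r_c,r_q)$.
\item A weak stego protocol achieves $(r_c,r_q)$.
\item There are a state $\theta_{XAR}$ with $\cK(\theta)=\omega$ and a pair $(b,e)\in\cS(U_\cK\theta U_\cK^\dagger)$ such that
\begin{align}
\label{eq:region}
r_q\leq b-e,\qquad r_c+r_q\leq H(BR|X)_\omega-e.
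\end{align}
\end{enumerate}
The region is nonempty if and only if there are channels $\cM_x:C\to A$ with $\cG_x=\cN\circ\cM_x$ for all $x$.
\end{theorem}

\begin{remark}
Suppose there is one label. By Lemma~\ref{lm:white}, it suffices to use input ensembles with average $\theta^{\otimes\ell}$. For these, $H(\omega)-b$ is the Holevo information and $b-e$ is the average coherent information, per letter. Thus \eqref{eq:region} is the Devetak--Shor region \cite{DS} of $\cN\otimes\id_R$, restricted to codes whose average output letter is $\omega$. Deceiving a warden who measures all $n$ outputs jointly costs nothing beyond this one-letter constraint.
\end{remark}

\begin{remark}
Consider a classical cover code with vanishing maximal error probability, whose codeword types tend uniformly to $P$. Alice runs the protocol of the codeword that she has to send. The output is exactly the expected state, so Bob finds the codeword with the cover's own decoder. By the gentle measurement lemma he can then decode the cypher. In this case the converse refers to a warden who knows the cover message.
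\end{remark}

For degradable channels we can drop nondegeneracy. Suppose that there is one label and that $\cG=\cN\circ\cM$ with $U_\cM:C\to AF$, so that we may take $Z=FE$. Set
\begin{align}
Q_1(\rho)=H(\cG^c(\rho))-H(\cN^c(\cM(\rho))).
\end{align}
The \emph{quantum cypher capacity} is the largest achievable $r_q$, and the \emph{classical cypher capacity} is the largest achievable $r_c$.

\begin{theorem}[degradable channels, arbitrary covers]
\label{th:deg}
Let $\cN$ be degradable and let the cover be reliable. Let $\bar\rho$ be the mean of the one-letter marginals of $V\pi_WV^\dagger$.
\begin{enumerate}
\item Every weak protocol satisfies $\log L\leq H(F^n|E^n)_\psi+o(n)\leq nQ_1(\bar\rho)+o(n)$.
\item If $\psi_{F^nE^n}$ and $\psi_{E^n}$ have entropy rates $b$ and $e$, the quantum cypher capacity is $b-e$, for both strong and weak protocols.
\item If the cover is nondegenerate with letter state $\rho$, this capacity is $Q_1(\rho)$.
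\end{enumerate}
\end{theorem}

Our protocols imitate the cover already at the channel input, so they also apply when Willie listens through another channel $\cW$. In covert communication there is no cover task, and Willie's average state must be close to $\sigma_0^{\otimes n}$ for a given state $\sigma_0$.

\begin{corollary}[covert communication]
\label{cor:covert}
With unlimited key, a pair $r_c,r_q\geq0$ is achievable with vanishing trace distance at Willie if and only if
\begin{align}
r_q\leq b-e,\qquad r_c+r_q\leq H(\cN(\theta))-e
\end{align}
for some $\theta_A$ with $\cW(\theta)=\sigma_0$ and some $(b,e)\in\cS(U_\cN\theta U_\cN^\dagger)$. All these pairs are achievable with Willie's state exactly equal to $\sigma_0^{\otimes n}$.
\end{corollary}

\begin{remark}
We do not optimize the key length, and the protocols of \cite{TB} use less key. A key of linear length is unavoidable under \eqref{eq:sec}, which includes perfect encryption of the cypher. General degenerate covers over non-degradable channels are not treated here.
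\end{remark}

\section{Examples}
\label{sec:ex}

\subsection{Nondegenerate Covers}

\begin{proposition}
\label{prop:covers}
\begin{enumerate}
\item Every cover with $|W|=|C|=1$ is reliable and nondegenerate.
\item Let $\cG$ be a qubit Pauli channel with at least three nonzero probabilities. Consider stabilizer codes in which a set of errors of probability $1-o(1)$ has distinct syndromes. They form a reliable nondegenerate cover with $\rho=\pi$.
\item For every $\cG$, every full-rank $\rho$, and every $0<r<I_c(\rho,\cG)$, random coding yields a reliable nondegenerate cover of rate $r$ with letter state $\rho$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:covers}.
\end{IEEEproof}

Any fixed inner code of length $k$, degenerate or not, can be absorbed into $\cG$, with true channel $\cN^{\otimes k}$. Theorem~\ref{th:main} therefore applies to covers that approach the quantum capacity of any expected channel. In the rest of this section there is one label.

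\subsection{Bit Flips and Amplitude Damping}

\begin{proposition}
Let $\cN$ and $\cG$ flip a qubit with probabilities $0<p<q<\frac12$, and put $\delta=\frac{q-p}{1-2p}$. For a reliable nondegenerate cover with $\rho=\pi$, the quantum cypher capacity is $h_2(q)-h_2(p)$ and the classical cypher capacity is
\begin{align}
h_2(q)-g(1-2\delta),\qquad\text{where }g(c)=h_2\left(\tfrac12+\tfrac12\sqrt{1-4p(1-p)c^2}\right).
\end{align}
For any reliable stabilizer cover, let $\Sigma_n(t)$ be the entropy of the class, modulo the stabilizer, of independent flips of probability $t$. If $\Sigma_n(t)/n\to\Sigma(t)$ for $t=p,q$, the quantum cypher capacity is $\Sigma(q)-\Sigma(p)$.
\end{proposition}
\begin{IEEEproof}
The channel $\cM$ flips with probability $\delta$. The channel $\cN^c$ measures the Pauli operator $X$ and prepares a state depending on the outcome, so $\cN^c\circ\cM=\cN^c$. Theorem~\ref{th:deg} gives the first claim.

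For a stabilizer cover, the nonzero spectra of $\psi_{F^nE^n}$ and $\psi_{E^n}$ are the class distributions at $q$ and $p$. One flip changes the log-probability of the class by at most $\log\frac{1-t}t$. McDiarmid's inequality gives the entropy rates, and Theorem~\ref{th:deg} gives the last claim.

Refining an ensemble into pure states makes $b=e$ and does not increase $e$. The classical capacity is therefore $h_2(q)-\min e$. Since $\cN$ is injective, $\theta$ is the mixture of $\ket0=\Phi$ and $\ket1=X\Phi$ with weights $1-\delta$ and $\delta$. All letters thus lie in the qubit spanned by these two vectors, on which $\cK$ is again a bit-flip channel. If this qubit has Bloch vector $(v_1,v_2,v_3)$, its environment has entropy $g(\sqrt{1-v_1^2})\geq g(|v_3|)$, because $g$ is increasing. As in \cite{VDC}, $H(E^\ell|U)$ is at least the sum over $i$ of the entropy of $E_i$ given $U$ and the $X$-outcomes on earlier letters. The mean of $v_3$ is $1-2\delta$ and $g$ is convex \cite{Wootters}, so $e\geq g(1-2\delta)$. The two states $\sqrt{1-\delta}\ket0\pm\sqrt\delta\ket1$ attain equality.
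\end{IEEEproof}

For $p=0.1$ and $q=0.2$, the protocol of \cite{SB2} hides $0.253$ bits or qubits per use. This is optimal for qubits, but the classical capacity is $0.421$ bits. The gain comes from signaling with superpositions of errors.

Now let $\cN$ and $\cG$ be amplitude damping channels with parameters $\gamma<\gamma'<\frac12$, and let $\rho=\mathrm{diag}(1-t,t)$. For nondegenerate covers, Theorem~\ref{th:deg} gives the quantum cypher capacity
\begin{align}
h_2(\gamma't)-h_2\left(\gamma t\,\frac{1-\gamma'}{1-\gamma}\right).
\end{align}
This exceeds the difference $h_2(\gamma't)-h_2(\gamma t)$ of the error entropies of the cover, because the noise that Alice adds reduces the damage done by the true channel.

\subsection{Pauli Channels}

Let $Q(\cN)$ be the ordinary quantum capacity. For $\cG=\cN\circ\cM$ and a reliable nondegenerate cover, the quantum cypher capacity $Q_{\rm s}$ satisfies
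\begin{align}
\label{eq:sandwich}
Q_1(\rho)\leq Q_{\rm s}\leq Q(\cN)-I_c(\rho,\cG).
\end{align}
The lower bound uses the ensemble with the single member $(\cM\otimes\id)(\phi)$. The upper bound follows from $\ell(b-e)=H(B^\ell|U)-H(E^\ell|U)+H(R^\ell|B^\ell U)$, since the last term is at most $\ell H(R|B)_\omega$.

For qubit Pauli channels with error distributions $\mathbf p$ and $\mathbf q$ and $\rho=\pi$, we have $Q_1=H(\mathbf q)-H(\mathbf p)$. The two bounds meet whenever $Q(\cN)=1-H(\mathbf p)$. In that case the rate of \cite{SB2} is optimal among all protocols.

In general it is not. On three qubits, let $\cN=\id\otimes\id\otimes\cN_0$ for a Pauli channel $\cN_0$, and let $\cG$ completely depolarize the third qubit, so that $I_c(\pi,\cG)=1$. Use an arbitrary $\ell$-letter input to $\cN_0$ conjugated by uniform Pauli operators, make the corresponding references maximally mixed, and keep the other qubits maximally entangled with theirs. These ensembles approach the upper bound in \eqref{eq:sandwich}, so
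\begin{align}
Q_{\rm s}=1+Q(\cN_0).
\end{align}
By \cite{DSS}, this can exceed the value obtained with $\ell=1$. Ensembles on several letters are therefore needed in Theorem~\ref{th:main}.

\section{Proofs}
\label{sec:proofs}

\subsection{Auxiliary Results}

The first two lemmas show that the constraint defining $\cS(\sigma)$ can be weakened or strengthened without changing the set.

\begin{lemma}
\label{lm:round}
If a sequence of ensembles has average letters tending to $\sigma$ and profiles tending to $(b,e)$, then $(b,e)\in\cS(\sigma)$.
\end{lemma}
\begin{IEEEproof}
Let $\Pi$ project onto the support of $\sigma$, and let $\delta_i$ be the weight of the $i$th letter outside it. The mean of the $\delta_i$ tends to zero. Apply the channel $\alpha\mapsto\Pi\alpha\Pi+\tr((\one-\Pi)\alpha)\sigma$ to the letters one at a time. By the gentle measurement lemma, step $i$ changes the joint state of the index $U$ and the letters by at most $2\sqrt{\delta_i}+\delta_i$ in trace norm. It does not change the state of $U$ and the other letters. The change in $H(\widehat B^\ell|U)$ therefore equals the change in $H(\widehat B_i|\widehat B^{\setminus i}U)$, which (F2) bounds independently of $\ell$. The same holds for $\widehat E$. Summing over $i$, the profile changes by $o(1)$.

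The new average letter $\sigma'$ tends to $\sigma$ and lies in its support. Hence $\sigma=(1-t)\sigma'+t\sigma''$ for states $\sigma''$ and numbers $t\to0$. Adding the member $(\sigma'')^{\otimes\ell}$ with probability $t$ makes the average letter $\sigma$, and changes the profile by $O(t)$.
\end{IEEEproof}

\begin{lemma}
\label{lm:white}
The profiles of ensembles with $\sum_up_u\sigma_u=\sigma^{\otimes\ell}$, over all $\ell$, are dense in $\cS(\sigma)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:white}.
\end{IEEEproof}

Related comparisons of i.i.d. with marginal or almost-i.i.d. requirements are studied in entanglement theory \cite{APS,Datta}. We use no result from that literature.

We next describe what Alice needs from a measurement of her environment. Let $\Psi$ be a sequence of unit vectors on $FYE^n$, where Alice holds $F$ and Bob holds $Y$. An \emph{$(M,L)$-splitting} of $\Psi$ consists of operators $\sB_{s,m}:F\to\oW'J$ with $\sum_{s,m}\sB_{s,m}^\dagger\sB_{s,m}=\one$, isometries $\sD_s:Y\to\widehat M\oW Y'$, a distribution $P_S$, and unit vectors $\xi_{s,m}$ on $JY'E^n$, such that $|\oW|=|\oW'|=L$ and
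\begin{align}
\label{eq:split}
\sum_{s,m}\norm{\sD_s\sB_{s,m}\Psi-\sqrt{P_S(s)/M}\,\ket m_{\widehat M}\otimes\Phi_{\oW\oW'}\otimes\xi_{s,m}}^2\to0.
\end{align}
By a vanishing perturbation we may take $P_S$ strictly positive. The next lemma combines compression with quantum side information \cite{DW} with random measurements \cite{HOW}.

\begin{lemma}
\label{lm:split}
Let $\sA_u:F\to F'$ satisfy $\sum_u\sA_u^\dagger\sA_u=\one$, and write $\sA_u\Psi=\sqrt{p(u)}\Psi_u$ with unit vectors $\Psi_u$. Suppose that $p$, $\Psi_Y$, $\{p(u),(\Psi_u)_Y\}$, and $\{p(u),(\Psi_u)_{E^n}\}$ have entropy rates $a$, $h$, $b$, and $e$. Let $r_c=0$ or $0<r_c<h-b$, and let $r_q=0$ or $0<r_q<b-e$. Then $\Psi$ has a splitting with $M=\lceil2^{nr_c}\rceil$ and $L=\lceil2^{nr_q}\rceil$.
\end{lemma}
\begin{IEEEproof}
Fix a small $\delta>0$. Let $\cT$ be the set of $u$ with $|\frac1n\log p(u)+a|\leq\delta$. Let $\Pi$, $\Pi_u$, and $\Pi_u'$ be the analogous spectral projectors of $\Psi_Y$, $(\Psi_u)_Y$, and $(\Psi_u)_{E^n}$. Each has average weight $1-o(1)$. Since $\Psi_Y=\sum_up(u)(\Psi_u)_Y$, counting dimensions gives $h\leq a+b$.

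\emph{Classical part.} Suppose $r_c>0$, and take $6\delta<h-b-r_c$. Assign to each $u$ an independent uniform pair $f(u)=(k(u),m(u))$, where $k$ takes $K=\lceil2^{n(a+b-h+4\delta)}\rceil$ values and $m$ takes $M$ values. By a variance computation, the expected $\ell_1$ distance of the law of $f(u)$ from uniform is at most
\begin{align}
2p(\cT^c)+\sqrt{KM2^{-n(a-\delta)}}=o(1).
\end{align}
For each $k$, apply (F5) to the operators $\Pi\Pi_u\Pi$ with $u\in\cT$ and $k(u)=k$. This gives a POVM $\{\Lambda_u^k\}_u$. By the gentle measurement lemma, its expected probability of failing to identify $u$ is at most
\begin{align}
o(1)+\frac4K\sum_{u\in\cT}\tr(\Pi_u\Pi\Psi_Y\Pi)\leq o(1)+\frac4K2^{n(a+\delta)}2^{n(b+\delta)}2^{-n(h-\delta)}=o(1).
\end{align}
Fix an $f$ for which both quantities vanish. If $r_c=0$, take $k(u)=u$ instead, so that $k$ reveals $u$. In both cases, $m$ is asymptotically uniform and independent of $k$.

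\emph{Quantum part.} Embed $F'$ in $\oW'\otimes\mathbb{C}^d$. Suppose $r_q>0$, and take $2\delta<b-e-r_q$. The marginal of $\Pi_u\Pi'_u\Psi_u$ on $E^n$ has rank at most $2^{n(e+\delta)}$. Its marginal on $F'E^n$ has the same purity as its marginal on $Y$, which is at most $2^{-n(b-\delta)}$. By (F3), the gentle measurement lemma, and (F1), there are unitaries $\sO_u$, isometries $\sD_{u,j}$ on $Y$, and purifications $\xi_u$ of $(\Psi_u)_{E^n}$ such that
\begin{align}
\label{eq:qpart}
\sum_{u,j}p(u)\norm{\sD_{u,j}\bra j\sO_u\Psi_u-d^{-1/2}\Phi_{\oW\oW'}\otimes\xi_u}^2\to0.
\end{align}
If $r_q=0$, omit this measurement and leave $F'$ in $J$.

\emph{Combination.} For $s=(k,j)$, define
\begin{align}
\sB_{s,m}=\sum_{u:f(u)=(k,m)}\ket u_J\otimes\bra j\sO_u\sA_u,\qquad\sD_s=\sum_u\ket{m(u)}\otimes\ket u\otimes\sD_{u,j}\sqrt{\Lambda_u^k}.
\end{align}
The terms of $\sB_{s,m}\Psi$ with different $u$ are orthogonal. Replacing $\sD_s$ by $\ket m\otimes\ket u\otimes\sD_{u,j}$ on the term $u$ causes a total squared error of at most twice the failure probability above. By \eqref{eq:qpart}, the resulting vectors are close to vectors of the form $\ket m\otimes\Phi\otimes\xi$, with squared norms $\Pr\{f(u)=(k,m)\}/d$. These weights are $o(1)$-close in $\ell_1$ to $P_S(s)/M$, where $P_S(s)=\Pr\{k(u)=k\}/d$. This proves \eqref{eq:split}.
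\end{IEEEproof}

In a splitting, $(s,m)$ is a measurement outcome. The last lemma turns it into an input of the encoder, for all cover inputs at once.

\begin{lemma}
\label{lm:convert}
Let $\cC=\cN^{\otimes n}\circ\cM_n$ be reliable, and let $U:W\to A^nF$ be an isometric extension of $\cM_n$. There are isometries $\sT:B^n\to WY$ and unit vectors $\Psi$ on $FYE^n$ with
\begin{align}
\label{eq:ksw}
\norm{\sT U_\cN^{\otimes n}U-\one_W\otimes\ket\Psi}_\infty\to0.
\end{align}
Every $(M,L)$-splitting of $\Psi$ yields a strong stego protocol with the same $M$ and $L$. When the cover input is $\pi_W$, its key-averaged channel input is exactly $\cM_n(\pi_W)$.
\end{lemma}
\begin{IEEEproof}
Equation \eqref{eq:ksw} is (F4), with $\sT$ an isometric extension of the cover decoder. Below, $\E$ averages over $s\sim P_S$ and uniform $m$, and we drop these subscripts on new operators. Define $\sK:W\oW\to A^nJ$ by
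\begin{align}
(\sK\otimes\one_{\oW'})(v\otimes\Phi_{\oW\oW'})=\sqrt{M/P_S(s)}\;\sB_{s,m}Uv\qquad\text{for all }v\in W.
\end{align}
Since the $\sB_{s,m}$ form a measurement on $F$,
\begin{align}
\label{eq:avg}
\E\tr_J\sK(\rho\otimes\pi_\oW)\sK^\dagger=\cM_n(\rho)\qquad\text{for all }\rho.
\end{align}
Let $\sI$ be the isometry $y\mapsto y\otimes\ket m\otimes\xi_{s,m}$ on $W\oW$, and put $\sZ=\sD_s\sT U_\cN^{\otimes n}\sK-\sI$. By \eqref{eq:split} and \eqref{eq:ksw}, there are positive numbers $\epsilon\to0$ such that $\E\tr\sZ^\dagger\sZ(\rho\otimes\pi)\leq\epsilon^2$ for every state $\rho$ on $W$.

The operator $\sK$ need not be a contraction, so we truncate it. Let $\sP$ be the spectral projector of $\sZ^\dagger\sZ$ for $[0,\epsilon]$, and set $\sK'=\sK\sP/(1+\sqrt\epsilon)$. This is a contraction, because $\norm{\sK\sP}_\infty=\norm{(\sI+\sZ)\sP}_\infty\leq1+\sqrt\epsilon$. Define $\sZ'$ as $\sZ$, with $\sK'$ in place of $\sK$. For unit vectors $y$, also with a reference system, $\norm{\sZ'y}\leq\norm{(\one-\sP)y}+2\sqrt\epsilon$. As $\one-\sP\leq\sZ^\dagger\sZ/\epsilon$, we obtain
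\begin{align}
\label{eq:zprime}
\E\tr\sZ'^\dagger\sZ'(\rho\otimes\pi)\leq9\epsilon\qquad\text{for every state }\rho.
\end{align}
Moreover, $\sK'\sK'^\dagger\leq\sK\sK^\dagger$. By \eqref{eq:avg}, the operator $\cM_n(\pi_W)-\E\tr_J\sK'\pi_{W\oW}\sK'^\dagger$ is thus a nonnegative multiple of a state $\zeta$. Define the channels
\begin{align}
\label{eq:enc}
\cE_{s,m}(\alpha)=\tr_J\sK'\alpha\sK'^\dagger+\tr\left((\one-\sK'^\dagger\sK')\alpha\right)\zeta,\qquad\overline\cE(\rho)=\E\,\cE_{s,m}(\rho\otimes\pi).
\end{align}
By the choice of $\zeta$, we have $\overline\cE(\pi_W)=\cM_n(\pi_W)$. By \eqref{eq:zprime}, the second term of $\cE_{s,m}(\rho\otimes\pi)$ has mean weight at most $6\sqrt\epsilon$. Since $\norm{(\sK'-\sK)y}=\norm{(\sZ'-\sZ)y}$, equation \eqref{eq:avg} gives $\norm{\overline\cE-\cM_n}_\diamond=O(\sqrt\epsilon)$.

Finally, Alice uses additional key to shift $m$ uniformly and to apply a uniform Weyl operator to $\oW$ before encoding. The key-averaged encoder becomes $\overline\cE\circ\tr_\oW$ for every $m$, which proves \eqref{eq:sec}. Bob applies $\sD_s\sT$, measures $\widehat M$, and undoes both pads. For any input, the padded message is uniform and the padded state of $W\oW$ has average $\rho\otimes\pi$ for some $\rho$. Hence \eqref{eq:zprime} bounds the error by $O(\sqrt\epsilon)$ in diamond norm.
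\end{IEEEproof}

\subsection{Proof of Main Results}

Write $h=H(BR|X)_\omega$ and $\tau_x=\cG_x^c(\rho_x)$, so that $h=\sum_xP(x)H(\tau_x)$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
We have already noted that 1) implies 2).

\emph{Feasibility.} Suppose that $\cK(\theta)=\omega$, and define $\theta_x$ by $\bra x\theta\ket x=P(x)\theta_x$. The states $\theta_x$ and $\phi_x$ have the same full-rank marginal on $R$. By the Choi isomorphism, $\theta_x=(\cM_x\otimes\id)(\phi_x)$ for a channel $\cM_x$, and $\cN\circ\cM_x=\cG_x$. Conversely, such channels define a feasible $\theta$ that is diagonal in $X$. A decomposition of it into pure states with definite labels has $b=e\leq h$, so $(0,0)$ satisfies \eqref{eq:region}.

\emph{2) implies 3).} Decompose each $\alpha^{s,m}$ into pure states $\alpha^u$, where $u$ includes $(s,m)$ and has probability $p_u$. Put
\begin{align}
\chi=\sum_u\sqrt{p_u}\ket u\otimes U_\cN^{\otimes n}\alpha^u.
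\end{align}
This is a vector on $F_0B^nE^n$, where $F_0$ consists of the index register and $\widetilde A$. Let $U$ denote the outcome of measuring the index. Data processing for coherent information with (F2), and the Fano and Holevo bounds, give
\begin{align}
\log(|W|L)&\leq H(B^n|U)_\chi-H(E^n|U)_\chi+o(n),\label{eq:c1}\\
\log M&\leq H(B^n)_\chi-H(B^n|U)_\chi+o(n).\label{eq:c2}
\end{align}
Security says that $\norm{\chi_{B^n}-\psi_{B^n}}_1\to0$. After adding unused index values, (F1) gives isometries $\sO:W'Z^n\to F_0E^n$ with $\norm{\sO\psi-\chi}\to0$.

We now move the protocol to the effective channel. The numbers $\eta_i$ do not depend on the isometric extensions, so we may take $|Z|=|B||R|$. The vector $\gamma_x=U_x\phi_x$ can then be written as $\sqrt{\tau_x}\ket{I_x}$, where $\ket{I_x}$ is an unnormalized maximally entangled vector between $BR$ and $Z$. Let $\tau=\psi_{W'Z^n}$ and $\tau^{\setminus i}=\psi_{W'Z^{\setminus i}}$. With new copies $\tB_i$ of $B$, define the unit vector
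\begin{align}
\Gamma=\sqrt\tau\left(\sqrt{|W|}\,\Phi_{WW'}\otimes\bigotimes_{i=1}^n\ket{I_{x_i}}_{\tB_iR_iZ_i}\right).
\end{align}
Both $\psi$ and $\Gamma$ purify $\tau$, so $\Gamma=\sT\psi$ for an isometry $\sT:B^n\to W\tB^nR^n$. Put $\Gamma'=\sO\Gamma$. Then $\norm{\Gamma'-\sT\chi}\to0$.

We claim that the virtual letter $\tB_i$ is correlated with $W'Z^n$ in the same way as the physical letter $B_i$. Applying $U_{x_i}$ in \eqref{eq:nd} gives
\begin{align}
\label{eq:phys}
\norm{\psi_{B_iW'Z^n}-(\gamma_{x_i})_{B_iZ_i}\otimes\tau^{\setminus i}}_1\leq\eta_i.
\end{align}
In particular, $\norm{\tau-\tau_{x_i}\otimes\tau^{\setminus i}}_1\leq\eta_i$. By (F1), replacing $\tau$ by this product in the definition of $\Gamma$ moves $\Gamma$ by at most $\sqrt{\eta_i}$. Hence
\begin{align}
\label{eq:virt}
\norm{\Gamma_{\tB_iR_iW'Z^n}-\gamma_{x_i}\otimes\tau^{\setminus i}}_1\leq2\sqrt{\eta_i}.
\end{align}
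Trace out $R_i$, compare with \eqref{eq:phys}, apply $\sO$, and keep $E_i$. This yields, uniformly in $i$,
\begin{align}
\label{eq:lift}
\norm{\Gamma'_{\tB_iE_i}-\chi_{B_iE_i}}_1\leq\eta_i+2\sqrt{\eta_i}+o(1).
\end{align}

Measure the index register of $\Gamma'$, keep $\tB^nR^nE^n$, and attach $\ket{x_i}_X\ket{x_i}_{X'}$ to the $i$th letter. We obtain an ensemble on $(\widehat B\widehat E)^n$. Along a subsequence, its average letter tends to some $\sigma$ and its profile tends to some $(b,e)$. By \eqref{eq:virt}, $\sigma_{\widehat B}=\omega$. Each $\chi_{B_iE_i}$ is supported in the range of $U_\cN$, so \eqref{eq:lift} shows that $\sigma$ is supported in the range of $U_\cK$. Thus $\sigma=U_\cK\theta U_\cK^\dagger$ with $\cK(\theta)=\omega$. By Lemma~\ref{lm:round}, $(b,e)\in\cS(\sigma)$.

Along the subsequence, (F2) and subadditivity give
\begin{align*}
H(E^n|U)_\chi&=ne+o(n),\\
H(B^n|U)_\chi&=H(W\tB^nR^n|U)_{\Gamma'}+o(n)\leq\log|W|+nb+o(n),\\
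H(B^n)_\chi&=H(W'Z^n)_\psi+o(n)\leq\log|W|+nh+o(n).
\end{align*}
Substituting into \eqref{eq:c1}, and into the sum of \eqref{eq:c1} and \eqref{eq:c2}, proves \eqref{eq:region}.

\emph{3) implies 1).} The set of achievable pairs is closed, by a diagonal argument, and cypher qubits can be used to carry bits. By Lemma~\ref{lm:white}, it is therefore enough to consider an input ensemble $\{p_u,\theta_u\}$ with average $\theta^{\otimes\ell}$ and profile $(b,e)$, and to achieve some pair with $r_q\geq b-e$ and $r_c+r_q\geq h-e$.

Measure the labels $\mathbf x\in\cX^\ell$ of each $\theta_u$ and add the outcome to the index. Both coordinates of the profile decrease by $H(X^\ell|U)/\ell$. The new profile $(b',e')$ satisfies $b'-e'=b-e$ and $e'\leq e$, and $b'\leq h$ by concavity. The pattern $\mathbf x$ has law $P^{\otimes\ell}$, and for each $\mathbf x$ we have a decomposition
\begin{align}
\label{eq:decomp}
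\theta_{\mathbf x_1}\otimes\cdots\otimes\theta_{\mathbf x_\ell}=\sum_up(u|\mathbf x)\,\theta_{u,\mathbf x}.
\end{align}
We shall achieve $(h-b',\max(b'-e',0))$, which is enough.

Let $U_{\cM_x}:C\to AF$ extend the channels found above, and now take $Z=FE$ and $U_x=U_\cN U_{\cM_x}$. The vector $\bigotimes_jU_{\cM_{\mathbf x_j}}\phi_{\mathbf x_j}$ purifies the left side of \eqref{eq:decomp}. Hence some measurement on $F^\ell$, with one Kraus operator per outcome, prepares the ensemble on the right side. Partition all but $o(n)$ positions into blocks of length $\ell$, in such a way that the label patterns have limiting frequencies $P^{\otimes\ell}$. Let $\{\sA_u\}$ be the product of the corresponding block measurements, acting trivially on the remaining positions, and let $F'$ be its output system.

Apply this measurement to the reference state $\tau^0=\bigotimes_i\tau_{x_i}$ on $F^nE^n$. The result is a product of factors from a fixed finite list. For some $a$, its entropies are, up to $o(n)$,
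\begin{align}
\label{eq:four}
H(U)=na,\qquad H(F^nE^n)=nh,\qquad H(F'E^n|U)=nb',\qquad H(E^n|U)=ne'.
\end{align}
Here the second entropy is taken before the measurement. The third holds because, given $U$, the system $B^nR^n$ purifies $F'E^n$.

We transfer \eqref{eq:four} to the actual cover. Apply Lemma~\ref{lm:convert} to $\cM_n(\rho)=(\bigotimes_i\cM_{x_i})(V\rho V^\dagger)$. By \eqref{eq:ksw}, the resulting vector satisfies $\norm{\Psi_{Z^n}-\psi_{Z^n}}_1\to0$. Strong subadditivity, \eqref{eq:nd}, and (F2) give
\begin{align}
H(Z^n)_\psi\geq\sum_iH(Z_i|Z^{\setminus i})_\psi\geq nh-o(n).
\end{align}
Since each $\rho_x$ has full rank, $\psi_{Z^n}$ lies in the support of $\tau^0$, and \eqref{eq:nd} gives $-\tr\psi_{Z^n}\log\tau^0=nh+o(n)$. Thus $D(\psi_{Z^n}\|\tau^0)=o(n)$. For a test $0\leq T\leq\one$, data processing gives
\begin{align}
\label{eq:transfer}
\tr(T\psi_{Z^n})\log\frac1{\tr T\tau^0}\leq D(\psi_{Z^n}\|\tau^0)+1.
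\end{align}
So every test that has exponentially small probability under $\tau^0$ has vanishing probability under $\Psi$.

Consider the third entropy in \eqref{eq:four}, and fix $\delta>0$. Hoeffding's inequality gives two facts about the reference state. There are projectors on $F'E^n$, depending on $u$ and of rank at most $2^{n(b'+\delta)}$, that fail with exponentially small probability. Also, any such family of rank at most $2^{n(b'-\delta)}$ succeeds with exponentially small probability. By \eqref{eq:transfer}, both probabilities vanish under $\Psi$. The first fact shows that the eigenvalues of $(\Psi_u)_{F'E^n}$ below $2^{-n(b'+2\delta)}$ have average weight at most $2^{-n\delta}+o(1)$. The second, applied to spectral projectors, shows that those above $2^{-n(b'-\delta)}$ have average weight $o(1)$. These states therefore have entropy rate $b'$, and so do the states $(\Psi_u)_Y$, which have the same nonzero spectra.

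The same argument applies to the other three entropies in \eqref{eq:four}. The hypotheses of Lemma~\ref{lm:split} thus hold with rates $a$, $h$, $b'$, and $e'$. Lemmas~\ref{lm:split} and~\ref{lm:convert} complete the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:deg}]
Inequality \eqref{eq:c1} did not use nondegeneracy. Degradability gives $I(U;E^n)\leq I(U;B^n)$, so its right side is at most $H(B^n)_\chi-H(E^n)_\chi+o(n)$. The degrading channel maps $\chi_{B^n}$ to $\chi_{E^n}$ and $\psi_{B^n}$ to $\psi_{E^n}$. By security and (F2), we may therefore replace $\chi$ by $\psi$ in both terms. Since $H(B^n)_\psi\leq\log|W|+H(F^nE^n)_\psi$, we get $\log L\leq H(F^n|E^n)_\psi+o(n)$. Strong subadditivity and concavity of conditional entropy give $H(F^n|E^n)_\psi\leq nQ_1(\bar\rho)$. This proves 1).

Under the hypothesis of 2), $\frac1nH(F^n|E^n)_\psi\to b-e$, because the dimensions are $2^{O(n)}$. This gives the converse. The rank argument above shows that entropy rates are preserved under vanishing changes in trace norm, so the marginals of the vector $\Psi$ in Lemma~\ref{lm:convert} have the same rates. Lemma~\ref{lm:split}, with the trivial measurement and $r_c=0$, and Lemma~\ref{lm:convert} give achievability.

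For 3), the argument following \eqref{eq:transfer}, with the trivial measurement, shows that $b=H(\cG^c(\rho))$ and $e=H(\cN^c(\cM(\rho)))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:covert}]
For achievability, run the construction of Theorem~\ref{th:main} with $|W|=|C|=1$, target $\cN(\theta)$, and the given $\theta$. By Lemma~\ref{lm:convert}, the average input is exactly $\theta^{\otimes n}$. Conversely, the average input letters of covert codes have a limit point $\theta$ with $\cW(\theta)=\sigma_0$. The bounds then follow from \eqref{eq:c1}, \eqref{eq:c2}, subadditivity and concavity of entropy, and Lemma~\ref{lm:round}.
\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lm:white}}
\label{app:white}

Let $\cH$ be the support of $\sigma$. Every ensemble with average letter $\sigma$ lives on tensor powers of $\cH$. We work there, so $\sigma$ is invertible. Call an operator $a$ on $\cH$ \emph{centered} if $\tr\sigma a=0$. For a state $T$ on $\cH^{\otimes\ell}$ and a centered Hermitian $a$, put $\bar a=\sum_{i=1}^\ell a^{(i)}$ and
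\begin{align}
\mu_T(a)=\tr T\bar a,\qquad\kappa_T(a)=\tr T\bar a^2-(\tr T\bar a)^2-\ell\tr\sigma a^2.
\end{align}
These \emph{defects} are a linear form and a quadratic form, and both are additive under tensor products. The defects of an ensemble are those of its average state. The average letter is $\sigma$ exactly when $\mu=0$. Call an ensemble \emph{balanced} if $\mu=\kappa=0$, and let $\cS_2$ be the closure of the set of balanced profiles. It is nonempty, since $\sigma$ itself is balanced.

Steps 1 and 2 show that $\cS(\sigma)=\cS_2$. Steps 3 and 4 pass from balanced ensembles to exactly i.i.d. ones.

\emph{Step 1: defects of norm at most $t$ can be canceled by appending $O(t+1)$ letters.} The constant depends only on $\sigma$. By additivity, it suffices to realize every sufficiently small pair $(\mu,\kappa)$ by a two-letter state. The traceless Hermitian operators form the dual space of the centered ones. We can therefore choose a Hermitian $\sigma'$ of trace one with $2\tr\sigma'a=\mu(a)$. We can then choose a real combination $\Delta$ of operators $f\otimes f$, with $f$ traceless and Hermitian, such that
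\begin{align}
2\tr\Delta(a\otimes a)=\kappa(a)-2\left(\tr\sigma'a^2-(\tr\sigma'a)^2-\tr\sigma a^2\right).
\end{align}
The operator $\sigma'\otimes\sigma'+\Delta$ has the required defects. It tends to $\sigma\otimes\sigma>0$ as $(\mu,\kappa)\to0$, so it is a state when the defects are small.

\emph{Step 2: $\cS(\sigma)=\cS_2$.} Mixing every member of an ensemble with the same small multiple of $\sigma^{\otimes\ell}$ preserves the condition $\mu=0$, and also preserves balance. We may thus restrict to ensembles with full-rank members.

Fix such an ensemble with $\mu=0$, with profile $z$ and with quadratic defect $\kappa_0$ per letter. Write
\begin{align}
\kappa_0(a)=\sum_jc_j(\tr af_j)^2,
\end{align}
with $c_j$ real and $f_j$ traceless and Hermitian. Let $z'$ be the profile of any balanced ensemble with full-rank members. We claim that for all small rational $\epsilon>0$,
\begin{align}
\label{eq:step}
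\mathrm{dist}\left((1-\epsilon)z'+\epsilon z,\ \cS_2\right)\leq c\,\epsilon^2,
\end{align}
where $c$ and the allowed range of $\epsilon$ depend only on $\sigma$ and $\kappa_0$. This suffices. Indeed, for $d=\mathrm{dist}(z,\cS_2)$, the triangle inequality and an infimum over $z'$ give $d\leq(1-\epsilon)d+c\epsilon^2$, and letting $\epsilon\to0$ gives $d=0$.

To prove \eqref{eq:step}, take a tensor product of copies of the two ensembles in which the first occupies a fraction $\epsilon$ of the letters. Let $\ell$ be its length and $T$ its average state. Its profile is $(1-\epsilon)z'+\epsilon z$, and $\mu_T=0$ and $\kappa_T=\ell\epsilon\kappa_0$. Take $N$ independent blocks of this ensemble, and let $n=N\ell$. Write $\langle\cdot\rangle$ for expectation in $T^{\otimes N}$. For centered operators, Hermitian or not, set $\tilde a=n^{-1/2}\sum_ia^{(i)}$. Then
\begin{align}
\label{eq:twopoint}
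\langle\tilde a\tilde a'\rangle=\tr\sigma aa'+\epsilon\sum_jc_j\tr(af_j)\tr(a'f_j).
\end{align}
As $N\to\infty$, odd moments of such operators tend to zero, and even moments tend to the sum over pairings of products of \eqref{eq:twopoint}. This is the algebraic central limit theorem \cite{GvW}. It follows by expanding over blocks, since a term vanishes if some block occurs in it only once.

The operators $g_j=f_j\sigma^{-1}$ are centered, and $\langle\tilde a\tilde g_j\rangle=\tr af_j+O(\epsilon)$. Define the filter
\begin{align}
\Xi=\one-\frac\epsilon4\sum_jc_j\,\tilde g_j^2.
\end{align}
Replace each weighted member $p_u\sigma_u$ of the $N$-block ensemble by $p_u\Xi\sigma_u\Xi^\dagger/\langle\Xi^\dagger\Xi\rangle$. This defines a new ensemble. For centered Hermitian $a$ of norm one, $\langle\Xi^\dagger\tilde a\Xi\rangle\to0$. Also $\langle\tilde a^2\tilde g_j^2\rangle\to\langle\tilde a^2\rangle\langle\tilde g_j^2\rangle+2\langle\tilde a\tilde g_j\rangle^2$, so that
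\begin{align}
\lim_{N\to\infty}\frac{\langle\Xi^\dagger\tilde a^2\Xi\rangle}{\langle\Xi^\dagger\Xi\rangle}
&=\langle\tilde a^2\rangle-\epsilon\sum_jc_j\,\mathrm{Re}\left(\langle\tilde a\tilde g_j\rangle^2\right)+O(\epsilon^2)\nonumber\\
&=\tr\sigma a^2+\epsilon\kappa_0(a)-\epsilon\kappa_0(a)+O(\epsilon^2).
\end{align}
All the limits involve only \eqref{eq:twopoint}, so the constants depend only on $\sigma$ and $\kappa_0$. The new ensemble has defects of norm $n(O(\epsilon^2)+o(1))$. By Step 1, it can be balanced while changing its profile by $O(\epsilon^2)+o(1)$.

It remains to show that the filter changes the profile by $o(1)$. In this paragraph the constants may depend on both ensembles and on $\epsilon$. The filter is a linear combination of contractions $\sO$ acting on at most two blocks, with coefficients of total absolute value $O(n)$. Each $\sigma_u$ is a product of full-rank block states from a finite list, so $\sO\sigma_u\sO^\dagger\leq O(1)\sigma_u$. By the Cauchy--Schwarz inequality,
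\begin{align}
\Xi\sigma_u\Xi^\dagger\leq O(n^2)\,\sigma_u.
\end{align}
Furthermore, $\langle\Xi^\dagger\Xi\rangle\geq\frac12$ for small $\epsilon$ and large $N$. Let $\Theta$ be the one-block state of $U$, of $U\widehat B^\ell$, or of $U\widehat E^\ell$. Let $\Theta'$ be the corresponding $N$-block state after filtering. Then $\Theta'\leq O(n^2)\Theta^{\otimes N}$, and so $D(\Theta'\|\Theta^{\otimes N})=O(\log n)$. By superadditivity and convexity of relative entropy and Pinsker's inequality, the mean one-block marginal $\overline\Theta$ of $\Theta'$ tends to $\Theta$. Therefore
\begin{align}
H(\Theta')=-D(\Theta'\|\Theta^{\otimes N})-N\tr\overline\Theta\log\Theta=NH(\Theta)+o(N).
\end{align}
Taking differences of these entropies shows that the profile changes by $o(1)$. This proves \eqref{eq:step}.

\emph{Step 3: permuted balanced blocks are nearly i.i.d.} Take a balanced ensemble of length $\ell\geq2$. Permute its letters at random and record the permutation in the index. The profile and the defects are unchanged, and the average state $T$ becomes permutation invariant. Balance and polarization now show that the two-letter marginal of $T$ is $\sigma\otimes\sigma$. Hence all marginals of $G=T-\sigma^{\otimes\ell}$ on at most two letters vanish.

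Let $\Sym$ denote averaging over all permutations of the letters. For an $\ell$-subset $S$ of $k$ letters, let $G_S$ be $G$ on $S$ tensored with $\sigma$ on the other letters. For uniform $S$,
\begin{align}
\Sym(T\otimes\sigma^{\otimes(k-\ell)})-\sigma^{\otimes k}=\E\,G_S.
\end{align}
The Cauchy--Schwarz inequality gives $\norm{\alpha}_1^2\leq\tr\alpha(\sigma^{-1})^{\otimes k}\alpha$ for Hermitian $\alpha$. With $S'$ an independent copy of $S$,
\begin{align}
\norm{\E\,G_S}_1^2\leq\E\tr\left(G_S(\sigma^{-1})^{\otimes k}G_{S'}\right).
\end{align}
The operator $(\sigma^{-1})^{\otimes k}G_{S'}$ is the identity outside $S'$. The trace therefore vanishes when $|S\cap S'|\leq2$. Otherwise, its modulus is at most $\tr G(\sigma^{-1})^{\otimes\ell}G$, and this case has probability $O(k^{-3})$. Thus
\begin{align}
\label{eq:one}
\norm{\Sym(T\otimes\sigma^{\otimes(k-\ell)})-\sigma^{\otimes k}}_1=O(k^{-3/2}).
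\end{align}
Let $k_0=\lceil\sqrt N\rceil$ and $n=N\ell+k_0$. Starting from $\sigma^{\otimes n}$, insert $N$ copies of $T$ one at a time, as in Lindeberg's method. Symmetrizing all letters absorbs symmetrizing a subset of them, so each insertion is controlled by \eqref{eq:one}. This gives
\begin{align}
\norm{\Sym(T^{\otimes N}\otimes\sigma^{\otimes k_0})-\sigma^{\otimes n}}_1\leq\sum_{j=1}^NO\left((k_0+j\ell)^{-3/2}\right)=O(N^{-1/4}).
\end{align}
The symmetrized state is the average of an ensemble indexed by the $N$ block indices and the permutation. Its profile tends to that of the balanced ensemble.

\emph{Step 4: exactness.} Purify the members of this ensemble and form the vector $\sum_u\sqrt{p_u}\ket u\ket{\sigma_u}$. By (F1), a purification of $\sigma^{\otimes n}$ lies within distance $o(1)$ of it. Measuring $u$ in that purification gives an ensemble with average exactly $\sigma^{\otimes n}$. By (F2), the two profiles differ by $o(1)$. \hfill$\blacksquare$

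\section{Proof of Proposition~\ref{prop:covers}}
\label{app:covers}

In case 1), every $\eta_i$ is zero and there is nothing to decode.

In case 2), correcting the given set of errors proves reliability. Use the Pauli errors as a basis of $Z^n$, and let $\tau=\cG^c(\pi)$. Since the syndromes are distinct, $\psi_{W'Z^n}$ and $\pi\otimes\tau^{\otimes n}$ have the same compression to the given set. The two states are therefore $o(1)$-close, by the gentle measurement lemma. It follows that applying $\cG^c$ to $C_i$ maps $\psi^{(i)}-\pi\otimes\psi_{W'Z^{\setminus i}}$ to an operator of trace norm $o(1)$, uniformly in $i$. The pairwise products of any three Pauli operators span the $2\times2$ matrices, so $\cG^c$ is injective. A linear left inverse of it has finite diamond norm, which gives $\max_i\eta_i\to0$.

In case 3), we use the construction of \cite{HHWY}. Embed $R^n$ in $W'\otimes\mathbb{C}^d$ with $|W'|=\lceil2^{nr}\rceil$. Consider the vector $v=\sqrt d\,\bra j\sO\phi^{\otimes n}$ on $W'C^n$, with Haar $\sO$ and uniform $j$. Since $r<I_c(\rho,\cG)$, typical projections and (F3) show that the operator it induces on $W'Z^n$ has expected distance $o(1)$ from $\pi\otimes\cG^c(\rho)^{\otimes n}$. Handing $C_i$ to the environment changes the relevant entropies by $O(1)$. Hence the operator induced on $W'C_iZ^{\setminus i}$ also has expected distance $o(1)$ from $\pi\otimes\rho\otimes\cG^c(\rho)^{\otimes(n-1)}$, uniformly in $i$.

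Fix a realization for which the first distance and the mean of the others vanish. The marginal of $v$ on $W'$ is close to $\pi$, so $v$ is close to $V\Phi$ for an isometry $V$, by (F1). This code satisfies \eqref{eq:nd}. By (F1) again, it has a decoder with entanglement fidelity $1-o(1)$. A subcode of at least half the dimension is then reliable in diamond norm \cite{BKN,KW}. Passing to this subcode compresses $W'$ and rescales by at most two, so it at most doubles each $\eta_i$. \hfill$\blacksquare$

\end{document}
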